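\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\newcommand{\kbar}{\bar{k}}
\newcommand{\Xbar}{\bar{X}}
\newcommand{\Ubar}{\bar{U}}
\newcommand{\Cbar}{\bar{C}}
\renewcommand{\H}{\mathrm{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbf{G}_m}

\begin{document}

\title[Bounding Brauer groups of certain log K3 surfaces]
{A short proof of a uniform bound for Brauer groups of certain log K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bright and Lyczak gave a uniform bound for the Brauer group, modulo constants,
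of a del Pezzo surface of degree at most $7$ over a number field with a smooth
anticanonical curve removed.  We give a short proof of their theorem, with a
smaller bound, in which a packing argument replaces all machine computation.
\end{abstract}

\maketitle

\section{Introduction}

The Brauer--Manin obstruction to integral points on a variety $U$ over a number
field $k$ is governed by $\Br U/\Br k$, the cokernel of the natural map
$\Br k \to \Br U$.  For one class of log K3 surfaces, Bright and
Lyczak~\cite[Theorem~1.1]{BL} bounded the order of this group in terms of
$[k:\Q]$ alone.  The purpose of this note is to give a simpler proof of their
theorem, which is the second inequality below.

\begin{thm}\label{thm}
For each $m \ge 1$, let $N(m)$ be an upper bound for the orders of rational
torsion points on elliptic curves over number fields of degree $m$.  Suppose
that $X$ is a smooth del Pezzo surface of degree $d \le 7$ over a number field
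$k$ of degree $m$, that $C \in \lvert -K_X \rvert$ is a smooth irreducible
curve, and that $U = X \setminus C$.  Then
\begin{equation}\label{eq:main}
\#(\Br U/\Br k) \le 2^{9-d} N(m)^2,
\end{equation}
and consequently
\begin{equation}\label{eq:BL}
\#(\Br U/\Br k) < 2^{14} N(240m)^2.
\end{equation}
\end{thm}

The numbers $N(m)$ exist by a theorem of Merel~\cite{Merel}, and work of
Parent~\cite{Parent} makes them effective.  We use nothing about them beyond
their definition.

Let us compare our argument with earlier ones.  The problem divides into
bounding the algebraic and the transcendental parts of the Brauer group.
In~\cite[Proposition~2.1]{BL} the algebraic part is bounded by listing all its
possible values.  For $2 \le d \le 7$ this is a computer calculation over the
subgroups of a Weyl group.  For $d=1$ it is a comparison with $\Br X$, followed
by an appeal to the classification of Corn~\cite[Theorem~1.4.1]{Corn}.  Our main
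simplification is that none of this is needed: the first cohomology of any
finite group acting on any lattice of rank $r$ has order at most $2^r$, and this
is applied directly to the geometric Picard group of $U$.

We prove this inequality (Lemma~\ref{lem:lattice}) by packing half-sized copies
of a Voronoi cell into a torus.  The device is classical.  It underlies
Minkowski's convex body theorem and the bound of Danzer and
Gr\"unbaum~\cite{DG} for sets of points with no obtuse angle.  The closest
result that we know is stated by Lebedeva~\cite[Corollary~8.1]{Lebedeva} and
rests on a theorem of Perelman, proved in the same spirit: a crystallographic
group acting on $\R^r$ has at most $2^r$ orbits of points that are isolated
fixed points of subgroups.  This implies our lemma for lattices with no non-zero
invariant vector.  The proof below is direct and does not use that result.

For the transcendental part, Bright and Lyczak follow a method of
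Colliot-Th\'el\`ene and Wittenberg~\cite{CTW}.  They extend the ground field
until $X$ contains a line, compare residues along $C$ with residues on that
line, and study the cyclic covers of $C$ that split over the point of
intersection.  We instead work over $k$ with the Jacobian of $C$.  This idea is
due to Jahnel and Schindler~\cite[Theorem~4.9, Corollary~4.10 and
Remark~4.11]{JS} in degree $4$, and was extended to other geometrically rational
surfaces by Lyczak, Mitankin and Uppal~\cite[Lemma~3.4 and
Proposition~3.5]{LMU}.  We include their short argument as part of the proof of
Lemma~\ref{lem:trans}.

\begin{remark}
The hypothesis $d \le 7$ is used only for the algebraic part.  The bound
$N(m)^2$ for the transcendental part is valid in degrees $8$ and $9$ as well.
\end{remark}

\section{Proof of the theorem}

We keep the notation of Theorem~\ref{thm}.  Fix an algebraic closure $\kbar$ of
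$k$, put $\Gamma = \Gal(\kbar/k)$, and indicate base change to $\kbar$ by a bar.
Being an ample divisor on a surface, $\Cbar$ is
connected~\cite[Corollary~III.7.9]{Hartshorne}.  It is therefore a smooth
irreducible curve, of genus $1$ by adjunction.

Write $\Br_1 U$ for the kernel of $\Br U \to \Br \Ubar$.  The two factors on the
right of~\eqref{eq:main} will come from $\Br_1 U/\Br k$ and $\Br U/\Br_1 U$
respectively.

\subsection{The algebraic Brauer group}

\begin{prop}\label{prop:alg}
The group $\Br_1 U/\Br k$ has order at most $2^{9-d}$.
\end{prop}

\begin{proof}
As $d \le 7$, the surface $\Xbar$ is obtained by blowing up $9-d$ points of
$\P^2$ \cite[Theorem~24.4]{Manin}.  Hence $\Pic \Xbar \cong \Z^{10-d}$, and an
exceptional curve has intersection number $1$ with $\Cbar$.  The class of
$\Cbar$ thus generates an infinite cyclic direct summand of the Abelian group
$\Pic \Xbar$.  This has two consequences.  First, no non-zero multiple of
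$\Cbar$ is principal, so $\H^0(\Ubar,\Gm) = \kbar^\times$.  Second, the group
\[
M = \Pic \Ubar \cong (\Pic \Xbar)/\Z[\Cbar]
\]
is free of rank $9-d$; for the isomorphism,
see~\cite[Proposition~II.6.5]{Hartshorne}.

By the first consequence, the Hochschild--Serre spectral sequence for $\Gm$ on
$U$ gives an exact sequence
\[
\Br k \to \Br_1 U \to \H^1(\Gamma, M).
\]
Since $M$ is finitely generated, some open normal subgroup
$\Gamma' \subset \Gamma$ acts trivially on it.  Since $M$ is torsion-free, every
continuous homomorphism $\Gamma' \to M$ is zero, and inflation--restriction
gives $\H^1(\Gamma,M) = \H^1(\Gamma/\Gamma',M)$.  The next lemma completes the
proof.
\end{proof}

\begin{lem}\label{lem:lattice}
If a finite group $G$ acts on a free Abelian group $M$ of finite rank $r$, then
$\#\H^1(G,M) \le 2^r$.
\end{lem}

\begin{proof}
Give $V = M \otimes \R$ a $G$-invariant Euclidean norm, and normalise Lebesgue
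measure so that the torus $V/M$ has volume $1$.  Consider the Voronoi cell
\[
D = \{ v \in V : \lVert v \rVert < \lVert v-\lambda \rVert
      \text{ for all non-zero } \lambda \in M \}.
\]
It is an intersection of half-spaces containing $0$, so it is convex, and it is
stable under $G$ and under $-1$.  Each point of $D$ is the unique shortest
vector in its coset modulo $M$, so $D$ injects into $V/M$.  Conversely, every
coset has a shortest vector, which lies either in $D$ or on one of the countably
many hyperplanes $\lVert v \rVert = \lVert v-\lambda \rVert$.  Hence $D$ has
volume $1$.

For each $\xi \in \H^1(G,M)$, choose a cocycle $c_\xi$ representing it, and put
$x_\xi = -\frac{1}{\#G}\sum_{h \in G} c_\xi(h) \in V$.  Averaging the identity
$c_\xi(gh) = c_\xi(g) + g c_\xi(h)$ over $h$ gives
\[
c_\xi(g) = g x_\xi - x_\xi \qquad \text{for all } g \in G.
\]
As $\frac12 D \subset D$, the image of $x_\xi + \frac12 D$ in $V/M$ has volume
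$2^{-r}$.  It suffices to show that these images are pairwise disjoint.

Suppose that $x_\xi + \frac12 a = x_\eta + \frac12 b + \lambda$ with $a,b \in D$
and $\lambda \in M$.  By symmetry and convexity, the vector
\[
z = x_\xi - x_\eta - \lambda = \tfrac12(b-a)
\]
lies in $D$.  For every $g \in G$, the vector $gz$ also lies in $D$, and
\[
gz - z = c_\xi(g) - c_\eta(g) - (g\lambda - \lambda) \in M.
\]
Because $D$ injects into $V/M$, this forces $gz - z = 0$.  Thus $c_\xi - c_\eta$
is the coboundary of $\lambda$, and $\xi = \eta$.
\end{proof}

\subsection{The transcendental Brauer group}

Let $E$ be the Jacobian of $C$.  It is an elliptic curve over $k$, whether or
not $C$ has a rational point.  We write $E[n]$ for the $n$-torsion of
$E(\kbar)$, and recall two standard facts.

First, the purity theorem for the smooth divisor $\Cbar$ on the smooth surface
$\Xbar$ (see \cite[Corollaire~6.2]{G-III} or \cite[Theorem~3.7.1]{CTS}) gives an
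exact sequence of $\Gamma$-modules
\[
\Br \Xbar \to \Br \Ubar \to \H^1(\Cbar,\Q/\Z).
\]
The first term vanishes, because $\Xbar$ is smooth, projective and
rational~\cite[Theorem~42.8]{Manin}.  The image of $\Br U$ in $\Br \Ubar$ is
fixed by $\Gamma$, so we obtain an injection
\begin{equation}\label{eq:purity}
\Br U/\Br_1 U \hookrightarrow \H^1(\Cbar,\Q/\Z)^\Gamma.
\end{equation}

Second, the Kummer sequence identifies $\H^1(\Cbar,\mu_n)$ with $E[n]$, and
Poincar\'e duality~\cite[Corollary~VI.11.2]{Milne} says that the cup product
\[
\H^1(\Cbar,\Z/n\Z) \times \H^1(\Cbar,\mu_n) \to \H^2(\Cbar,\mu_n) = \Z/n\Z
\]
is a perfect pairing.  It is $\Gamma$-equivariant, with $\Gamma$ acting
trivially on $\Z/n\Z$.  For each $n \ge 1$ we therefore have an isomorphism of
$\Gamma$-modules
\begin{equation}\label{eq:duality}
\H^1(\Cbar,\Q/\Z)[n] = \H^1(\Cbar,\Z/n\Z) \cong \Hom(E[n],\Z/n\Z).
\end{equation}

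\begin{lem}\label{lem:trans}
The group $\Br U/\Br_1 U$ has order at most $N(m)^2$.
\end{lem}

\begin{proof}
By~\eqref{eq:purity}, we need only bound the torsion group
$A = \H^1(\Cbar,\Q/\Z)^\Gamma$.  Under~\eqref{eq:duality}, an element of $A$ of
order $n$ becomes a $\Gamma$-equivariant surjection
$\phi \colon E[n] \to \Z/n\Z$.  Its kernel is $\Gamma$-stable, so
$E' = E/\ker\phi$ is an elliptic curve over $k$.  The subgroup
$E[n]/\ker\phi \cong \Z/n\Z$ of $E'(\kbar)$ is fixed pointwise by $\Gamma$.
Thus $E'(k)$ contains a point of order $n$, and $n \le N(m)$.

An Abelian group whose elements have bounded order is killed by the largest of
those orders.  So $A$ is killed by a single integer $n \le N(m)$.
By~\eqref{eq:duality}, it then embeds in $\Hom(E[n],\Z/n\Z)$, which has order
$n^2$.
\end{proof}

It remains to multiply the two estimates.

\begin{proof}[Proof of Theorem~\ref{thm}]
Proposition~\ref{prop:alg} and Lemma~\ref{lem:trans} give
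\[
\#(\Br U/\Br k) = \#(\Br_1 U/\Br k) \cdot \#(\Br U/\Br_1 U) \le 2^{9-d} N(m)^2,
\]
which is~\eqref{eq:main}.  Every number field has an extension of degree $240$,
and a torsion point keeps its order under field extension.  Hence $N(240m)$ is
itself an admissible choice for $N(m)$.  Making that choice in~\eqref{eq:main},
and noting that $2^{9-d} \le 2^8 < 2^{14}$, we obtain~\eqref{eq:BL}.
\end{proof}

\begin{remark}
Lemma~\ref{lem:lattice} is sharp: for $G = \{\pm 1\}$ acting by scalars, one has
$\H^1(G,M) \cong M/2M$.  The lemma does not say which groups occur as
$\Br_1 U/\Br k$, and for that finer information one should consult~\cite{BL}.
It does, however, give the same overall bound $2^8$ for their order as the
enumeration carried out there.
\end{remark}

\end{document}
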